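\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Psm}{\mathbf{Psm}}
\newcommand{\Bicat}{\mathbf{Bicat}}
\newcommand{\CAT}{\mathbf{CAT}}

\begin{document}

\title{Strictification of Pseudodistributive Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pseudodistributive law of pseudomonads is biequivalent to a strict distributive law of strict 2-monads. More precisely, each bicategory is biequivalent to a single 2-category on which all pseudodistributive laws can be strictified. The change of base cannot be avoided: the law of finite limits over colimits has no strict model on $\CAT$. In contrast, laws given by Day convolution, including the one for rig categories, have strict models on $\CAT$ itself.
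\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Distributive laws, due to Beck \cite{Beck}, are the standard means of composing two monads $(T,u,m)$ and $(P,\eta,\mu)$. Such a law is a natural transformation $\lambda\colon TP\to PT$ satisfying
\begin{equation}\label{beck}
\begin{aligned}
\lambda\cdot uP&=Pu, & \lambda\cdot T\eta&=\eta T,\\
\lambda\cdot mP&=Pm\cdot\lambda T\cdot T\lambda,\qquad & \lambda\cdot T\mu&=\mu T\cdot P\lambda\cdot\lambda P.
\end{aligned}
\end{equation}

In two dimensions, as Kelly observed \cite{KellyDist}, the laws one meets rarely satisfy these equations on the nose. This led to Marmolejo's pseudodistributive laws \cite{Marmolejo}, in which $T$ and $P$ are pseudomonads and the four equations become invertible modifications $\omega_1,\dots,\omega_4$. Much of the later work concerns the coherence axioms on these modifications. Marmolejo gave nine, Marmolejo and Wood \cite{MW} reduced them to eight, and Walker \cite{Walker} reduced them to five. Gambino and Lobbia \cite{GL} explained them as the axioms of a pseudomonad in a Gray-category of pseudomonads.

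Behind this work lies the question one asks of any weak structure: is it equivalent to a strict one? For monoidal categories and bicategories the answer is yes, and for tricategories it is no. Pseudodistributive laws would seem to belong with the latter. They live in the tricategory of bicategories, which is not triequivalent to the 3-category of 2-categories, 2-functors and 2-natural transformations \cite{GPS,LackGray}. The known reduction makes the base a 2-category and makes $T$ and $P$ 2-functors (see \cite{GPS} and the introduction to \cite{Miranda}). It leaves $u,m,\eta,\mu,\lambda$ pseudonatural, and it leaves all ten structural modifications in place. Lack's coherence theorem \cite{Lack} shows that all formal diagrams for a single pseudomonad commute, but does not make the pseudomonad strict. The theorem of Power \cite{Power} and the counterexample of Shulman \cite{Shulman} concern algebras for a monad which is strict already.

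In this paper we show that the answer is nevertheless yes. Our main result, Theorem \ref{main}, is the following.

\begin{quote}
\emph{Every bicategory $\C$ is biequivalent to a 2-category $\C^{\sharp}$ on which every pseudodistributive law is equivalent to a strict one: $T$ and $P$ are 2-monads, $\lambda$ is 2-natural, and the equations \eqref{beck} hold exactly.}
\end{quote}

No hypotheses of size, rank or cocompleteness are needed. Thus, up to biequivalence, pseudodistributive laws are just Beck's laws enriched in $\mathbf{Cat}$. To our knowledge the statement is new even for a single pseudomonad.

An object of $\C^{\sharp}$ is an object $X$ of $\C$ with a family of 1-cells $c_i\to X$ which covers it. We let $T$ act on the family as the free monad on its underlying endofunctor, replacing the $c_i$ by all the $T^nc_i$. We let $P$ act by appending formal paths of Kleisli arrows. These two operations satisfy Beck's equations exactly. A covering family admits no automorphisms over $X$ beyond the identity, and this allows us to collapse all the coherence isomorphisms without losing any 2-cells.

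One may ask whether the base can be kept fixed, and we settle this for the two basic kinds of law over the presheaf construction on $\CAT$. The law of finite limits over colimits \cite{DayLack,GarnerLack} has \emph{no} strict model on $\CAT$, however the two monads are chosen (Theorem \ref{nogo}). So the change of base in the main theorem is necessary. On the other hand, the laws given by Day convolution \cite{Day,ImKelly,CHP,FGHW} \emph{do} have strict models on $\CAT$ (Theorem \ref{inplace}). This includes the distributivity of one symmetric monoidal structure over another, studied by Laplaza \cite{Laplaza} and Kelly \cite{KellyDist}. The proof combines the rigidity of generating families with a discrete version of the idea behind May's operad pairs \cite{May}.

\subsection{Structure of the paper}

Section \ref{sec:background} fixes terminology and states the known results we use. In Section \ref{sec:covers} we construct the 2-category of covers, and prove that passing to it turns
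\begin{enumerate}
\item pseudomonads into 2-monads, compatibly with strict morphisms;
\item suitably free left biadjoints into left 2-adjoints.
\end{enumerate}
In Section \ref{sec:main} we apply both facts to the Kleisli extension of a pseudodistributive law, which proves the main theorem. Section \ref{sec:fixed} contains the two results on $\CAT$.

\section{Pseudomonads and pseudodistributive laws}\label{sec:background}

\noindent\textbf{Convention.} We write $\Bicat$ for the tricategory of bicategories, pseudofunctors, pseudonatural transformations and modifications. As usual we suppress its constraints and treat it as a Gray-category \cite{GPS}. We use the axiom of choice, and pass to a larger universe when needed.

\subsection{Pseudomonads and their morphisms}

A pseudomonad $(T,u,m)$ carries two unit constraints and an associativity constraint, which we leave unnamed. A modification is \emph{formal} if it is built from these three and the pseudonaturality cells of $u$ and $m$ by whiskering, composition and inversion. We need the following case of the coherence theorem for pseudomonads.

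\begin{thm}[Lack \cite{Lack}]\label{lack}
Any two transformations $T^n\to T$ which are formal composites of whiskered copies of $u$ and $m$ are joined by exactly one formal modification.
\end{thm}

For a Gray-category $\mathfrak{G}$, the pseudomonads in $\mathfrak{G}$ form a Gray-category $\Psm(\mathfrak{G})$ \cite{GL}. A morphism $(\C,T)\to(\K,S)$ consists of $F\colon\C\to\K$, a 2-cell $\xi\colon SF\to FT$, and two coherent invertible 3-cells relating $\xi$ to the units and multiplications. We abbreviate $\Psm(\Bicat)$ to $\Psm$. By a \emph{strict morphism} we mean a 2-functor $F$ with $SF=FT$ which preserves on the nose the components of the unit and multiplication, their pseudonaturality cells, and the three constraints.

We use the following standard facts about transport of structure.

\begin{prop}\label{transport}
In any Gray-category $\mathfrak{G}$:
\begin{enumerate}
\item a biadjunction $J\dashv G$ generates a pseudomonad $GJ$ on the domain of $J$;
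\item if $J\dashv G$ and $J'\dashv G'$, and there are biequivalences $E$ and $H$ with $HJ\simeq J'E$, then $E$ underlies a biequivalence from the pseudomonad $GJ$ to the pseudomonad $G'J'$;
\item a morphism of pseudomonads $(F,\xi)$ is a biequivalence in $\Psm(\mathfrak{G})$ whenever $F$ is a biequivalence and $\xi$ is an equivalence.
\end{enumerate}
\end{prop}

For (1) see \cite{Lack}. Parts (2) and (3) rest on the fact that every biequivalence is part of a biadjoint biequivalence \cite{Gurski}. In (2), both $G'$ and $EGH^{-1}$ are then right biadjoint to $J'$, so they are equivalent compatibly with the units and counits. In (3), the inverse of $F$ is equipped with the mate of the inverse of $\xi$.

\subsection{Pseudodistributive laws and Kleisli extensions}

A \emph{pseudodistributive law} of $T$ over $P$ is a pseudonatural $\lambda\colon TP\to PT$ with invertible modifications $\omega_1,\omega_2,\omega_3,\omega_4$ in place of the equations \eqref{beck}, in that order, satisfying the axioms (W1)--(W5) of \cite{Walker}. The further conditions (W6)--(W10) listed there then hold as well. Equivalently, it is a pseudomonad $(P,\lambda)$ on the object $(\C,T)$ of $\Psm$ \cite{GL}.

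\begin{defn}
A pseudodistributive law is \emph{strict} if its base is a 2-category, $T$ and $P$ are 2-monads, $\lambda$ is 2-natural and each $\omega_i$ is an identity. Two laws are \emph{biequivalent} if they are biequivalent objects of $\Psm(\Psm)$. Two laws on the same base are \emph{equivalent} if they are biequivalent over the identity of that base.
\end{defn}

Concretely, one passes to a biequivalent law by transporting the structure along a biequivalence of the base, along pseudonatural equivalences of $T$ and $P$, and along invertible modifications of $u,m,\eta,\mu,\lambda$. The ten structural modifications are transported with the rest.

Let $\Kl(P)$ be the Kleisli bicategory, and let $L\dashv R$ be the Kleisli biadjunction. Thus $Lf=\eta\cdot f$ and $RX=PX$, and the counit $\varepsilon_X$ is $1_{PX}$ regarded as a Kleisli arrow. We use the correspondence between laws and Kleisli extensions in the following form.

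\begin{prop}[\cite{CHP}; see also \cite{MW,Walker}]\label{kleisli}
A pseudodistributive law on $\C$ determines a pseudomonad $\widetilde T$ on $\Kl(P)$ with the following properties.
\begin{enumerate}
\item We have $\widetilde TX=TX$ and $\widetilde Tk=\lambda\cdot Tk$. The unit and multiplication have components $Lu_X$ and $Lm_X$.
\item The modification $\omega_2$ gives an invertible icon (a pseudonatural transformation with identity components) $\widetilde TL\cong LT$. Under it, the constraints of $\widetilde T$, and the pseudonaturality cells of its unit and multiplication at arrows $Lf$, are the images of those of $T$.
\item $L\dashv R$ is a biadjunction in $\Psm$ between $(\C,T)$ and $(\Kl(P),\widetilde T)$, and it generates the given law up to equivalence.
\end{enumerate}
\end{prop}

\begin{rem}
Part (3) is the way in which the law is recovered from its extension. The morphism structure on $R$ is $\lambda\colon TR\to R\widetilde T$ together with $\omega_1$ and $\omega_3$, and $\omega_4$ makes $\lambda$ pseudonatural in Kleisli arrows. The unit of the biadjunction carries $\omega_2$. The counit carries the canonical isomorphism $\varepsilon_{TX}\cdot L\lambda_X\cong\widetilde T\varepsilon_X$, so the multiplication $R\varepsilon L$ carries $\omega_4$.
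\end{rem}

\section{Covers}\label{sec:covers}

In this section $\A$ and $\K$ are 2-categories. We fix a universe in which they are small, and take all index sets from it. Composition of 1-cells and whiskering are written by juxtaposition, and vertical composition is written $\circ$.

\subsection{The 2-category of covers}

\begin{defn}
The 2-category $\Cov(\A)$ is defined as follows.
\begin{itemize}
\item An object, called a \emph{cover}, is an object $X$ of $\A$ with a family $A=(a_i\colon c_i\to X)_{i\in I}$ in which some $a_i$ has a section up to isomorphism.
\item A 1-cell $F=(f,\varphi,h,\theta)$ from $A$ to $B=(b_j\colon d_j\to Y)_{j\in I'}$ consists of a 1-cell $f\colon X\to Y$, a function $\varphi\colon I\to I'$, 1-cells $h_i\colon c_i\to d_{\varphi i}$, and invertible 2-cells
\[
\theta_i\colon fa_i\Rightarrow b_{\varphi i}h_i .
\]
We call $(\varphi,h)$ the \emph{index data} of $F$. These 1-cells compose by pasting.
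\item A 2-cell $F\Rightarrow F'$ is an arbitrary 2-cell $\alpha\colon f\Rightarrow f'$ of $\A$.
\end{itemize}
Such a 2-cell is \emph{neutral} if $F$ and $F'$ have the same index data and $\theta'_i\circ\alpha a_i=\theta_i$ for all $i$.
\end{defn}

\begin{lem}\label{neutral}
There is at most one neutral 2-cell between two given 1-cells, and it is invertible. Neutral 2-cells include the identities and are closed under inverses, vertical composition and whiskering.
\end{lem}

\begin{proof}
If $\alpha$ is neutral then $\alpha a_i=(\theta'_i)^{-1}\circ\theta_i$. Choosing $i$ and $s$ with $a_is\cong1$, we see that $\alpha$ is determined and invertible. Closure under precomposition with a 1-cell follows from the interchange law, and the other closure properties are immediate.
\end{proof}

We may therefore collapse the neutral 2-cells to identities.

\begin{defn}
The 2-category $\A^{\flat}$ has the covers as objects. Its 1-cells are those of $\Cov(\A)$, two being identified when a neutral 2-cell joins them. Its 2-cells are those of $\Cov(\A)$ modulo vertical composition with neutral 2-cells on either side.
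\end{defn}

\begin{lem}\label{span}
The projection and the quotient map
\[
\A\longleftarrow\Cov(\A)\longrightarrow\A^{\flat}
\]
are 2-functors and biequivalences. They are natural with respect to 2-functors $J\colon\A\to\K$.
\end{lem}

\begin{proof}
Both are surjective on objects. The projection is locally fully faithful by definition. It is locally surjective because every $fa_i$ factors, up to isomorphism, through any $b_j$ which has a section. The quotient map is locally surjective by definition, and it is locally fully faithful by the uniqueness in Lemma \ref{neutral}. A 2-functor $J$ acts on all the data and preserves neutrality, so it induces $\Cov(J)$ and $J^{\flat}$.
\end{proof}

\begin{rem}
A cover determines a 2-functor $\A^{\mathrm{op}}\to\mathbf{Cat}$. Its value at $c$ has as objects the pairs $(i,h\colon c\to c_i)$, and as morphisms the 2-cells $a_ih\Rightarrow a_{i'}h'$. This is a PIE weight in the sense of Power and Robinson \cite{PR}, equivalent to $\A(-,X)$. The construction is motivated by the familiar fact that pseudonatural maps out of such weights can be made 2-natural. We will not need this description.
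\end{rem}

\subsection{From pseudomonads to 2-monads}

\begin{prop}\label{stepT}
Let $(T,u,m)$ be a pseudomonad on $\A$ with $T$ a 2-functor. Then there are a pseudomonad $T^c$ on $\Cov(\A)$ and a 2-monad $T^{\flat}$ on $\A^{\flat}$ for which both 2-functors of Lemma \ref{span} are strict morphisms. If $J\colon(\A,T)\to(\K,S)$ is a strict morphism of such pseudomonads, then $\Cov(J)$ and $J^{\flat}$ are strict morphisms.
\end{prop}

\begin{proof}
Define pseudonatural transformations $m^{(n)}\colon T^n\to T$ by $m^{(0)}=u$, $m^{(1)}=1$ and $m^{(n+1)}=m\cdot Tm^{(n)}$ for $n\geq1$. By Theorem \ref{lack} there are unique formal modifications
\[
\gamma^{k,n}\colon m\cdot m^{(k)}T\cdot T^km^{(n)}\Rrightarrow m^{(k+n)} .
\]

For a cover $A=(a_i\colon c_i\to X)_{i\in I}$, let $T^cA$ be the family
\[
\xymatrix@C=3em{T^nc_i\ar[r]^-{T^na_i}&T^nX\ar[r]^-{m^{(n)}_X}&TX}
\qquad (n,i)\in\mathbb{N}\times I .
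\]
It contains the $Ta_i$, so it is a cover. For $F=(f,\varphi,h,\theta)\colon A\to B$, let $T^cF$ consist of $Tf$, the function $(n,i)\mapsto(n,\varphi i)$, the 1-cells $T^nh_i$, and the 2-cells
\[
Tf\;m^{(n)}_X\,T^na_i\;\overset{m^{(n)}_f}{\Longrightarrow}\;
m^{(n)}_Y\,T^n(fa_i)\;\overset{T^n\theta_i}{\Longrightarrow}\;
m^{(n)}_Y\,T^nb_{\varphi i}\,T^nh_i .
\]
On 2-cells let $T^c$ act as $T$. The cells $m^{(n)}_f$ respect composition and identities, so $T^c$ is a 2-functor. They are natural in $f$, so $T^c$ preserves neutral 2-cells.

Define $u_A\colon A\to T^cA$ to consist of $u_X$, the function $i\mapsto(0,i)$, and identities for $h$ and $\theta$. The member of $T^cT^cA$ with index $(k,n,i)$ is
\[
m^{(k)}_{TX}\;T^km^{(n)}_X\;T^{k+n}a_i\colon T^{k+n}c_i\to T^2X .
\]
Define $m_A\colon T^cT^cA\to T^cA$ to consist of $m_X$, the function $(k,n,i)\mapsto(k+n,i)$, identities for $h$, and the 2-cells $\gamma^{k,n}_X\,T^{k+n}a_i$.

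For the pseudonaturality cells of $u$ and $m$, and for the three constraints, we take those of $T$. All the pseudomonad axioms hold because the projection to $\A$ is locally faithful. We claim that all these 2-cells are neutral.

\emph{The cell $u_f$.} The 1-cells $T^cF\,u_A$ and $u_BF$ both have index data $i\mapsto(0,\varphi i)$ and $h_i$. The 2-cell at $i$ is $u_Y\theta_i\circ u_fa_i$ for the first and $u_Y\theta_i$ for the second. So $u_f$ is neutral.

\emph{The cell $m_f$.} The 1-cells $T^cF\,m_A$ and $m_B\,T^cT^cF$ both have index data $(k,n,i)\mapsto(k+n,\varphi i)$ and $T^{k+n}h_i$. Omitting whiskerings, neutrality of $m_f$ is the equation
\[
T^{k+n}\theta_i\circ m^{(k+n)}_f\circ\gamma^{k,n}_X
=\gamma^{k,n}_Y\circ T^{k+n}\theta_i\circ T^km^{(n)}_f\circ m^{(k)}_{Tf}\circ m_f .
\]
After interchanging $\gamma^{k,n}_Y$ with $T^{k+n}\theta_i$, this is the modification axiom for $\gamma^{k,n}$ at $f$.

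\emph{The three constraints.} Both $m_A\,T^cm_A$ and $m_A\,m_{T^cA}$ send $(l,k,n,i)$ to $(l+k+n,i)$, with identities for $h$. For each of them, the 2-cell at this index is the component at $X$ of a formal modification, whiskered by $T^{l+k+n}a_i$. Neutrality of the associativity constraint therefore follows from an equation between two parallel formal modifications with codomain $m^{(l+k+n)}$, which holds by Theorem \ref{lack}. Likewise $m_A\,u_{T^cA}$ and $m_A\,T^cu_A$ have the index data of the identity, and their 2-cells are of the same form. So the unit constraints are neutral too.

It follows that $T^c$ descends to a 2-functor $T^{\flat}$ on $\A^{\flat}$, that $u$ and $m$ descend to 2-natural transformations, and that the monad axioms hold strictly. Finally, a strict morphism $J$ preserves $m^{(n)}$, its pseudonaturality cells and $\gamma^{k,n}$. Hence it commutes with the whole construction.
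\end{proof}

\subsection{From biadjoints to 2-adjoints}

\begin{defn}
A 2-functor $J\colon\A\to\K$ has \emph{generic factorizations} if for each object $d$ of $\K$ there is a set $\Gamma(d)$ of 1-cells $g\colon Jc_g\to d$, each with a specified object $c_g$, such that every 1-cell $Jc\to d$ equals $g\,Jh$ for exactly one pair $g\in\Gamma(d)$ and $h\colon c\to c_g$.
\end{defn}

This says that the underlying functor of $J$ has a right multiadjoint. It is a condition on 1-cells alone.

\begin{prop}\label{stepP}
If a 2-functor $J\colon\A\to\K$ has generic factorizations and a right biadjoint $G$, then $J^{\flat}\colon\A^{\flat}\to\K^{\flat}$ has a right 2-adjoint.
\end{prop}

\begin{proof}
Write $J$ also for $\Cov(J)$. Let $B=(b_j\colon d_j\to Y)$ be a cover in $\K$, and let $\varepsilon\colon JGY\to Y$ be the counit. For each $X$ we have an equivalence
\begin{equation}\label{transpose}
\A(X,GY)\to\K(JX,Y),\qquad f\mapsto\varepsilon\,Jf .
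\end{equation}
For each $j$ and each $g\in\Gamma(d_j)$, choose a 1-cell $b_{j,g}\colon c_g\to GY$ and an isomorphism
\[
\zeta_{j,g}\colon\varepsilon\,Jb_{j,g}\Rightarrow b_jg .
\]
The family $B^*=(b_{j,g})$ is a cover of $GY$. Indeed, choose $j$ and $s$ with $b_js\cong1$, and factor $s\varepsilon=g\,Jh$. Then $\varepsilon\,J(b_{j,g}h)\cong b_js\varepsilon\cong\varepsilon$, and so $b_{j,g}h\cong1$ by \eqref{transpose}.

Let $E\colon JB^*\to B$ consist of $\varepsilon$, the function $(j,g)\mapsto j$, the 1-cells $g$, and the 2-cells $\zeta_{j,g}$. It suffices to show that for every cover $A=(a_i\colon c_i\to X)$ the functor
\begin{equation}\label{universal}
\A^{\flat}(A,B^*)\to\K^{\flat}(JA,B),\qquad F\mapsto E\,JF
\end{equation}
is an isomorphism of categories. It is fully faithful because \eqref{transpose} is.

Take $F=(f,\varphi,h,\theta)\colon A\to B^*$ and write $\varphi i=(j_i,g_i)$. Then $E\,JF$ consists of
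\[
\varepsilon\,Jf,\qquad i\mapsto j_i,\qquad g_i\,Jh_i,\qquad
\zeta_{j_i,g_i}Jh_i\circ\varepsilon J\theta_i .
\]
By generic factorization, this gives a bijection between index data $A\to B^*$ and index data $JA\to B$. As \eqref{transpose} is faithful, it follows that a 2-cell $\alpha\colon F\Rightarrow F'$ is neutral exactly when $\varepsilon J\alpha$ is. As \eqref{transpose} is also full, \eqref{universal} is injective on objects.

Now let $(k,\psi,l,\rho)\colon JA\to B$ be given. Factor $l_i=g_i\,Jh_i$ and put $\varphi i=(\psi i,g_i)$. Choose $f$ and an isomorphism $\beta\colon\varepsilon\,Jf\Rightarrow k$. Since \eqref{transpose} is fully faithful, there are unique invertible 2-cells $\theta_i\colon fa_i\Rightarrow b_{\varphi i}h_i$ with
\[
\zeta_{\varphi i}Jh_i\circ\varepsilon J\theta_i=\rho_i\circ\beta Ja_i .
\]
This equation says that $\beta$ is a neutral 2-cell from $E\,J(f,\varphi,h,\theta)$ to the given 1-cell. So \eqref{universal} is surjective on objects.
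\end{proof}

\section{Strictification of pseudodistributive laws}\label{sec:main}

For a bicategory $\C$, let $\operatorname{st}\C$ be its usual strictification \cite{GPS}. This 2-category has the same objects as $\C$, its 1-cells are the finite paths of 1-cells of $\C$, and its 2-cells are the 2-cells of $\C$ between composites of paths. Composition of paths is a biequivalence $v\colon\operatorname{st}\C\to\C$. We put
\[
\C^{\sharp}=(\operatorname{st}\C)^{\flat}.
\]
By Lemma \ref{span} we have a biequivalence $\C\simeq\C^{\sharp}$, defined without reference to any pseudomonad.

\begin{thm}\label{main}
Let $\C$ be any bicategory. Every pseudodistributive law on $\C$ is biequivalent, over the biequivalence $\C\simeq\C^{\sharp}$, to a strict distributive law of 2-monads on $\C^{\sharp}$. Consequently every pseudodistributive law on $\C^{\sharp}$ is equivalent to a strict one.
\end{thm}

With $\A=\operatorname{st}\C$, the proof consists of building the following diagram in $\Psm$, in which the horizontal arrows are biequivalences.
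\begin{equation}\label{ladder}
\vcenter{\xymatrix@C=2.2em{
(\C,T)\ar[d]_{L}&(\A,T)\ar[l]_{v}\ar[d]_{J}&(\Cov(\A),T^c)\ar[l]\ar[r]\ar[d]_{\Cov(J)}&(\A^{\flat},T^{\flat})\ar[d]^{J^{\flat}}\\
(\Kl(P),\widetilde T)&(\K,S)\ar[l]^-{w}&(\Cov(\K),S^c)\ar[l]\ar[r]&(\K^{\flat},S^{\flat})
}}
\end{equation}
The left column generates the given law, and the right column will generate a strict one.

\subsection{A free form of the Kleisli extension}

\begin{lem}\label{free}
Given a pseudodistributive law on $\C$, there is a square as on the left of \eqref{ladder}, commuting up to equivalence in $\Psm$, such that:
\begin{enumerate}
\item $\K$ is a 2-category, and the pseudomonads on $\A$ and $\K$ have underlying 2-functors;
\item $v$ and $w$ are biequivalences in $\Psm$;
\item $J$ is a strict morphism and has generic factorizations.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the graph on the objects of $\C$ with one \emph{pure} edge for each 1-cell of $\C$ and, disjointly, one \emph{Kleisli} edge for each 1-cell of $\Kl(P)$. Evaluate a pure edge $f$ as $Lf$, a Kleisli edge as itself, and a path as the composite of the values of its edges. Let $\K$ have the paths as 1-cells, and the 2-cells of $\Kl(P)$ between their values as 2-cells. As for $\operatorname{st}\C$, this is a 2-category, and evaluation is a locally fully faithful biequivalence $w\colon\K\to\Kl(P)$.

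Let $J\colon\A\to\K$ be the inclusion of the paths of pure edges. Its action on 2-cells is defined by requiring that the constraints of $L$ form an invertible icon $wJ\cong Lv$.

Let $T$ act on the paths in $\A$ edge by edge. Let $S$ act on the paths in $\K$ by sending a pure edge $f$ to the pure edge $Tf$, and a Kleisli edge $k$ to the Kleisli edge $\widetilde Tk$. The constraints of $T$ and $\widetilde T$, together with the icon $\widetilde TL\cong LT$, give isomorphisms $Tv\cong vT$ and $\widetilde Tw\cong wS$ on each path. There is a unique action of $T$ and $S$ on 2-cells which makes these into icons, and $T$ and $S$ are then 2-functors.

In both $\A$ and $\K$, take the single pure edges $u_X$ and $m_X$ as the components of the unit and multiplication. By Proposition \ref{kleisli}(1) they evaluate to the corresponding components in $\C$ and in $\Kl(P)$. The pseudonaturality cells and the three constraints lift uniquely along $v$ and $w$, using the icons above. We obtain pseudomonads for which $v$ and $w$ are morphisms, and these are biequivalences by Proposition \ref{transport}(3).

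The equations saying that $J$ is a strict morphism hold on objects and 1-cells by construction. Those between 2-cells may be checked after applying $w$, where they become Proposition \ref{kleisli}(2). Since the icon for $w$ was defined on pure edges by $\widetilde TL\cong LT$, the icon $wJ\cong Lv$ is an equivalence in $\Psm$.

Finally, let $\Gamma(d)$ consist of the paths ending at $d$ which are empty or begin with a Kleisli edge. Every path ending at $d$ is uniquely a path of pure edges followed by a member of $\Gamma(d)$. So $J$ has generic factorizations.
\end{proof}

\subsection{The strict law}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{free} gives the left square of \eqref{ladder}. Note that $\K$ is small in any universe in which $\C$ is. Proposition \ref{stepT} gives the other two squares. They commute strictly, and their horizontal arrows are biequivalences in $\Psm$ by Lemma \ref{span} and Proposition \ref{transport}(3).

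Since $L$ has a right biadjoint, so does $J$. By Proposition \ref{stepP}, the 2-functor $J^{\flat}$ has a right 2-adjoint $G^{\flat}$, with unit $\eta^{\flat}$ and counit $\varepsilon^{\flat}$, say.

The right column of \eqref{ladder} now lies in the 2-category of 2-categories, 2-functors and 2-natural transformations, where the ordinary formal theory of monads applies \cite{Street}. The arrow $J^{\flat}$ is a strict morphism of monads there. Hence the mate
\[
\xymatrix@C=3.6em{
T^{\flat}G^{\flat}\ar[r]^-{\eta^{\flat}T^{\flat}G^{\flat}}&
G^{\flat}J^{\flat}T^{\flat}G^{\flat}=G^{\flat}S^{\flat}J^{\flat}G^{\flat}\ar[r]^-{G^{\flat}S^{\flat}\varepsilon^{\flat}}&
G^{\flat}S^{\flat}}
\]
makes $J^{\flat}\dashv G^{\flat}$ an adjunction in the 2-category of monads, by doctrinal adjunction \cite{KellyDoc}. This adjunction generates a monad on the object $(\A^{\flat},T^{\flat})$. That is, it generates a strict distributive law of the 2-monad $T^{\flat}$ over the 2-monad $G^{\flat}J^{\flat}$ on $\A^{\flat}=\C^{\sharp}$.

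In particular $J^{\flat}\dashv G^{\flat}$ is a biadjunction in $\Psm$. By \eqref{ladder} and Proposition \ref{transport}(2), applied with $\mathfrak{G}=\Psm$, the law it generates is biequivalent over $\C\simeq\C^{\sharp}$ to the law generated by $L\dashv R$. The latter is equivalent to the given law by Proposition \ref{kleisli}(3).

For the last assertion, transport a law on $\C^{\sharp}$ to $\C$ and apply the first.
\end{proof}

\begin{rem}
Taking $P$ to be the identity, every pseudomonad on $\C^{\sharp}$ is equivalent to a 2-monad. Applying the theorem to $\C^{\mathrm{op}}$ gives the same results for pseudocomonads and laws between them. We do not treat mixed laws, or iterated laws among three or more pseudomonads.
\end{rem}

\begin{rem}
A structure in $\Bicat$ may have no strict model even though all its formal diagrams commute. Let $\mathscr{D}$ be the one-object bicategory of $\mathbb{Z}/2$-graded real vector spaces, and let $n\colon1\to\mathscr{D}$ pick out the object. Let $g\colon1_{\mathscr{D}}\to1_{\mathscr{D}}$ have identity component, with pseudonaturality cell at $V$ the parity automorphism of $V$. Consider the structure consisting of $n$, $g$ and the identity modification $gn\Rrightarrow1$. Its formal diagrams commute, since they involve only the unit vector space. In a strict model, however, $g$ would be 2-natural with identity component at $n$, so it would act trivially on all 1-cells $n\to n$. This property is invariant under biequivalence, and it fails in $\mathscr{D}$.
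\end{rem}

\section{Strictification without changing the base}\label{sec:fixed}

We now fix a universe of small sets. Let $\CAT$ be the 2-category of locally small categories, whose sets of objects lie in some larger universe. Let $(\PP,y,\mu)$ be the pseudomonad of small presheaves on $\CAT$ \cite{DayLack}. Thus $\PP X$ is the free cocompletion of $X$, and $\PP f$ is given by left Kan extension.

\subsection{Finite limits over colimits}

The pseudomonad $\PP$ lifts to finitely complete categories \cite{DayLack,GarnerLack}. So there is a pseudodistributive law of the free completion under finite limits over $\PP$. The following shows that it has no strict model on $\CAT$.

\begin{thm}\label{nogo}
Let $(T,u,m)$ and $(P,\eta,\mu)$ be 2-monads on $\CAT$ which are equivalent, as pseudomonads, to the free completion under finite limits and to $\PP$ respectively. Then there is no strict distributive law $TP\to PT$.
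\end{thm}

\begin{proof}
First note that strict $T$-algebras have chosen pullbacks which strict morphisms preserve on the nose. Indeed, let $D$ be the generic cospan, and fix a limit cone over $u_D\colon D\to TD$. Given a strict algebra $(B,x)$ and a cospan $d\colon D\to B$, the functor $x\cdot Td$ is an algebra morphism extending $d$. It therefore preserves finite limits, and we take the image of the fixed cone.

Let $X$ be the category with objects $a$ and $b$ whose non-identity arrows are
\[
j_0,j_1\colon a\to b,\qquad\tau\colon b\to b,\qquad\text{with }\tau^2=1,\quad\tau j_0=j_1 .
\]
Let $\alpha$ be the automorphism of $X$ which exchanges $j_0$ and $j_1$ and fixes everything else. Put $A=TX$ and $\beta=T\alpha$. We identify the objects and arrows of $X$ with their images in $A$.

Suppose there is a strict law. Then $P$ lifts to strict $T$-algebras and strict morphisms. So $PA$ has chosen pullbacks, and $P\beta$ preserves them on the nose.

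Let $X_0\subset X$ be the subcategory generated by $\tau$. Form the coequalizer of $1$ and $\eta\tau$ in $PX_0$, and let $q\colon\eta b\to F$ be its image in $PA$. Since $PX_0\to PA$ preserves colimits, $F$ is the presheaf $A(-,b)/\tau$. Since $\beta$ fixes $X_0\to A$, the functor $P\beta$ fixes $F$ and $q$. It also fixes the arrow
\[
p=q\cdot\eta j_0=q\cdot\eta j_1\colon\eta a\to F .
\]
Hence $P\beta$ fixes the chosen pullback $Z$ of $p$ and $q$, together with its projections. For $k=0,1$ let $e_k\colon\eta a\to Z$ have components $1$ and $\eta j_k$. Then $P\beta(e_0)=e_1$.

Let $\rho\colon X\to\mathbf{Set}$ send $a$ to a point, $b$ to $\{0,1\}$, $j_k$ to the element $k$, and $\tau$ to the transposition. Extend $\rho$ to a functor $r\colon A\to\mathbf{Set}$ which preserves finite limits. We have $\rho\alpha\cong\rho$, and hence $r\beta\cong r$. Let $s$ be the functor from $A$ to the poset $\{0<1\}$ with $sc=1$ exactly when $rc$ is nonempty. Then $s\beta=s$ on the nose, and therefore
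\[
Ps(e_1)=Ps\,P\beta(e_0)=Ps(e_0).
\]
As $Ps$ is left Kan extension along $s$, this says that the elements $e_0,e_1\in Z(a)$ have the same image in
\[
(\operatorname{Lan}_sZ)(1)=\operatorname*{colim}_{c\,:\,rc\neq\emptyset}Z(c).
\]

But an element of $Z(c)$ is a pair $f\colon c\to a$, $g\colon c\to b$ such that $g=j_kf$ for some $k$. When $rc$ is nonempty, $k$ is the constant value of $rg$. So $k$ is unique, and it is unchanged by restriction along arrows between such objects. Thus $k$ is a well defined function on the colimit, and it takes different values on $e_0$ and $e_1$. This is a contradiction.
\end{proof}

\begin{rem}
The same proof applies to the free completion under any class of small limits containing pullbacks.
\end{rem}

\subsection{Convolution laws}

Let $T$ be a 2-monad on $\CAT$. An \emph{operation} of arity $k\in\mathbb{N}$ is an object $\sigma$ of $Tk$, where $k$ is regarded as a discrete category. It induces functors $\sigma\colon X^k\to TX$, given by $x\mapsto Tx(\sigma)$, which are 2-natural in $X$. We abbreviate $\sigma(x_1,\dots,x_k)$ to $\sigma(x_l)$.

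\begin{defn}
Let $\delta\colon T\PP\to\PP T$ be a pseudodistributive law. An operation $\sigma$ is \emph{multilinear} if each functor $\delta_X\sigma\colon(\PP X)^k\to\PP TX$ preserves small colimits in each variable. We call $\delta$ a \emph{convolution law} if every object of every $TX$ is isomorphic to some $\sigma(x_l)$ with $\sigma$ multilinear.

A \emph{restriction} of $\delta$ is given by subcategories $PX\subset\PP X$, replete but not necessarily full, to which all the structure restricts. That is, the $PX$ are preserved by the action of $\PP$ on functors and natural transformations, and the functors
\[
X\xrightarrow{y}\PP X,\qquad
PPX\to\PP\PP X\xrightarrow{\mu}\PP X,\qquad
TPX\to T\PP X\xrightarrow{\delta}\PP TX
\]
take values in $PX$, $PX$ and $PTX$ respectively. Then $P$ is a pseudomonad, and $\delta$ restricts to a pseudodistributive law $TP\to PT$.
\end{defn}

\begin{exa}
Let $T$ be the 2-monad for monoidal, braided or symmetric monoidal categories, or for categories with finite products. The usual law of $T$ over $\PP$ \cite{ImKelly,CHP,FGHW} sends a formal product of presheaves $F_l$ to the Day convolution of the $\PP u(F_l)$. It is therefore a convolution law. Its restrictions include $\PP$ itself and the free completions under small or finite coproducts.

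For $T$ the symmetric monoidal 2-monad, we may also let $PX$ consist of the finite sums of representables and the maps which are bijective on summands. This is the free symmetric monoidal category on $X$, and the restricted law is the one for symmetric rig categories \cite{Laplaza,KellyDist}.
\end{exa}

\begin{thm}\label{inplace}
Every restriction of a convolution law is equivalent to a strict distributive law of 2-monads on $\CAT$.
\end{thm}

The idea is to make presheaves rigid by equipping them with named generators. An \emph{element} of $F\in\PP X$ at $x$ is a map $e\colon yx\to F$. A small family of elements \emph{generates} $F$ if it is jointly epimorphic. Every small presheaf has such a family. We use three constructions on elements.
\begin{itemize}
\item For $f\colon X\to Y$, the element $f_*e$ is the composite $y(fx)\cong\PP f(yx)\to\PP f(F)$.
\item For an element $e$ of $\Phi\in\PP\PP X$ at $F$, and an element $e'$ of $F$ at $x$, the element $e*e'$ is the composite $yx\to F\cong\mu(yF)\to\mu\Phi$.
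\item For an operation $\sigma$ and elements $e_l$ of $F_l$ at $x_l$, the element $\sigma(e_l)$ is the composite $y\sigma(x_l)\cong\delta\sigma(yx_l)\to\delta\sigma(F_l)$, where the isomorphism is given by $\omega_2$.
\end{itemize}
These constructions are natural in all their arguments, including the functor $f$. They take generating families to generating families. For the first two this holds because $\PP f$ and $\mu$ preserve colimits. For the third it holds when $\sigma$ is multilinear and the $e_l$ range independently, because $\delta\sigma$ then preserves sums and epimorphisms in each variable.

Write $1$ for the identity element of a representable, $\iota\in T1$ for the unit operation, and $\sigma[\tau_l]$ for the operation obtained by substituting operations $\tau_l$ into $\sigma$.

\begin{lem}\label{elements}
In each equation below, the two sides correspond under the evident structural isomorphism of $\PP$ or $\delta$.
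\begin{gather}
\mathrm{id}_*e=e,\quad g_*f_*e=(gf)_*e,\quad f_*1=1,\quad f_*(e*e')=(\PP f)_*e*f_*e',\label{el1}\\
1*e'=e',\qquad y_*e*1=e,\qquad(e*e')*e''=\mu_*e*(e'*e''),\label{el2}\\
(Tf)_*\sigma(e_l)=\sigma(f_*e_l),\qquad\iota(e)=u_*e,\qquad\sigma(1,\dots,1)=1,\label{el3}\\
\sigma[\tau_l](e_{lj})=m_*\sigma(\tau_l(e_{lj})),\qquad
\sigma(e_l*e'_l)=\delta_*\sigma(e_l)*\sigma(e'_l).\label{el4}
\end{gather}
\end{lem}

\begin{proof}
Both sides of each equation, and the isomorphism comparing them, are natural in the presheaves containing the unprimed elements. We may therefore assume that each unprimed element is the identity of a representable.

The equations \eqref{el1} then follow from the pseudonaturality of $y$ and the modification axiom for $\mu\cdot y\PP\cong1$. In \eqref{el2}, the first is the definition of $*$, and the other two are instances of Theorem \ref{lack}.

The isomorphisms in \eqref{el3} are $\delta_f$, $\omega_1$ and $\omega_2$. The three equations become the modification axiom for $\omega_2$, the axiom (W10) relating $\omega_1$ to $\omega_2$, and the definition of $\sigma(e_l)$. The isomorphisms in \eqref{el4} are $\omega_3$ and $\omega_4$. The two equations become the axioms (W8) and (W2), which relate these to $\omega_2$.
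\end{proof}

\subsection{Strict models of convolution laws}

\begin{proof}[Proof of Theorem \ref{inplace}]
Let $P$ be a restriction of the convolution law $\delta$, and let $\Sigma$ be the set of multilinear operations.

\emph{Step 1: making $T$ free on objects.} Let the objects of $T'X$ be the terms in the signature $\Sigma$ whose variables are objects of $X$. Evaluate these terms in the free algebra $TX$, and let the morphisms of $T'X$ be those of $TX$ between the values. Substitution of terms, with the structure of $T$ on morphisms, makes $T'$ a 2-monad: the axioms hold on objects, and evaluation is faithful. Evaluation is a strict monad morphism $T'\to T$, and its components are equivalences because $\delta$ is a convolution law. We transport $\delta$ along it, and from now on write $T$ for $T'$.

Every object of $TX$ is now uniquely of the form $t(x_l)$, where $t$ is a \emph{tree}: a term in which the variables $1,\dots,k$ occur once each and in order. The unit is the trivial tree $\iota$, and multiplication is substitution of trees. Every tree is multilinear. This follows by induction from the isomorphisms
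\[
\delta\iota\cong\PP u,\qquad
\delta\,\sigma[t_l]\cong\PP m\cdot\delta\sigma\cdot\textstyle\prod_l\delta t_l
\]
given by $\omega_1$ and $\omega_3$.

\emph{Step 2: names.} Let $N$ be a set with the cardinality of the universe of small sets, and let $M$ be the monoid of injections $N\to N$. Call two injections \emph{disjoint} if their images are disjoint. There are pairwise disjoint families of every small size.

For each $\sigma\in\Sigma$ of arity $k$, choose a bijection $\beta_\sigma\colon N\times N^k\to N$ and put
\[
\sigma(n_1,\dots,n_k)=\beta_\sigma\,(1_N\times n_1\times\dots\times n_k)\,\beta_\sigma^{-1}\in M .
\]
By recursion this defines $t(n_l)\in M$ for all trees $t$, and we have
\begin{equation}\label{names}
\begin{aligned}
\iota(n)&=n, & t(1,\dots,1)&=1,\\
t[t_l](n_{lj})&=t(t_l(n_{lj})),\qquad & t(n_ln'_l)&=t(n_l)\,t(n'_l).
\end{aligned}
\end{equation}
Moreover $t(n_l)$ and $t(n'_l)$ are disjoint as soon as $n_l$ and $n'_l$ are disjoint for one $l$.

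\emph{Step 3: marked presheaves.} A \emph{marking} of $F\in PX$ is a small set of pairwise disjoint injections $n\in M$, called its \emph{names}, with a generating family $e_n\colon yx_n\to F$ indexed by them. Every $F$ has a marking. An isomorphism of marked objects is \emph{neutral} if the two markings have the same names and the same objects $x_n$, and it preserves each $e_n$. Since the $e_n$ generate, there is at most one neutral isomorphism between two marked objects.

Let $P'X$ have one object from each neutral isomorphism class of marked objects, with the morphisms of $PX$. Forgetting the marking is an equivalence $U\colon P'X\to PX$. Suppose given a functor $H\colon Z\to PX$ and a marking of each $Hz$. Then there is a unique functor $H'\colon Z\to P'X$ with a natural isomorphism $UH'\cong H$ whose components are neutral. Furthermore, a natural isomorphism $H\cong K$ with neutral components induces the \emph{identity} $H'=K'$.

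We use this to lift the structure functors of $P$ and $\delta$, as follows.
\begin{itemize}
\item The functor $P'f$ lifts $Pf\cdot U$. We mark $Pf(F)$ by the elements $f_*e_n$, with the same names $n$.
\item The functor $\eta'$ lifts $y$. We mark $yx$ by its identity element, with the name $1$.
\item The functor $\mu'$ lifts $\mu\cdot PU\cdot U$. Suppose $\Phi\in P'P'X$ is marked by elements $e_n$ at $F_n\in P'X$, and each $F_n$ is marked by elements $e_{n,n'}$. We mark $\mu(PU(\Phi))$ by the elements $U_*e_n*e_{n,n'}$, with the names $nn'$.
\item The functor $\lambda'\colon TP'X\to P'TX$ lifts $\delta\cdot TU$. We mark $\delta t(F_l)$ by the elements $t(e_{n_l})$, with the names $t(n_l)$, where each $n_l$ ranges over the names of $F_l$.
\end{itemize}
In each case the names are pairwise disjoint and the elements generate, so these are markings.

\emph{Step 4: strictness.} Transport $P$ and $\delta$ along $U$, using these lifts and their neutral isomorphisms. We obtain a pseudomonad $P'$ and a pseudodistributive law $\lambda'\colon TP'\to P'T$ equivalent to the given one.

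Each structural isomorphism of $P'$ and $\lambda'$ is pasted from those of $\PP$ and $\delta$ and the isomorphisms defining the lifts. It preserves the marked elements, by Lemma \ref{elements} and the naturality of the three constructions. Corresponding elements also have the same names. This is trivial for the pseudofunctoriality and pseudonaturality cells. For the three pseudomonad constraints it is the unit and associativity laws of $M$. For $\omega_1,\dots,\omega_4$ it is the four equations \eqref{names}.

For example, consider $\omega_4$ at $t(\Phi_l)\in TP'P'X$. Write $e_l$ for the element of $\Phi_l$ named $n_l$, and $e'_l$ for the element of $F_{n_l}$ named $n'_l$. Then $\lambda'\cdot T\mu'$ gives the element and name
\[
t(U_*e_l*e'_l),\qquad t(n_ln'_l).
\]
Using $U\lambda'\cong\delta\cdot TU$ and the first equation of \eqref{el3}, the composite $\mu'T\cdot P'\lambda'\cdot\lambda'P'$ gives
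\[
\delta_*t(U_*e_l)*t(e'_l),\qquad t(n_l)\,t(n'_l).
\]
These agree by \eqref{el4} and \eqref{names}.

Thus every structural isomorphism is neutral, and hence is an identity by Step 3. So $P'$ is a 2-monad and $\lambda'$ is a strict distributive law.
\end{proof}

\begin{rem}
Finite families of disjoint injections form the injection operad, as used for instance by Schwede \cite{Schwede}. The bijections $\beta_\sigma$ play the part that linear isometries play in May's canonical operad pair \cite{May}. They give each factor of a product its own coordinate, so that the different orders of expanding a product of sums yield the same names.
\end{rem}

\begin{rem}
Theorems \ref{nogo} and \ref{inplace} separate two closely related laws: over presheaves on $\CAT$, finite products can be made to distribute strictly, while finite limits cannot. We do not know a criterion which decides, for an arbitrary law on $\CAT$, whether it has a strict model there. By Theorem \ref{main}, every such law has one on $\CAT^{\sharp}$.
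\end{rem}

\begin{thebibliography}{99}

\bibitem{Beck} J.~Beck, \emph{Distributive laws}, in Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math. 80, Springer, 1969, pp.~119--140.

\bibitem{CHP} E.~Cheng, M.~Hyland and J.~Power, \emph{Pseudo-distributive laws}, Electron. Notes Theor. Comput. Sci. 83 (2003).

\bibitem{Day} B.~Day, \emph{On closed categories of functors}, in Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, pp.~1--38.

\bibitem{DayLack} B.~Day and S.~Lack, \emph{Limits of small functors}, J. Pure Appl. Algebra 210 (2007), 651--663.

\bibitem{FGHW} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel, \emph{Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures}, Selecta Math. (N.S.) 24 (2018), 2791--2830.

\bibitem{GL} N.~Gambino and G.~Lobbia, \emph{On the formal theory of pseudomonads and pseudodistributive laws}, Theory Appl. Categ. 37 (2021), 14--56.

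\bibitem{GarnerLack} R.~Garner and S.~Lack, \emph{Lex colimits}, J. Pure Appl. Algebra 216 (2012), 1372--1396.

\bibitem{GPS} R.~Gordon, A.~J. Power and R.~Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. 117 (1995), no.~558.

\bibitem{Gurski} N.~Gurski, \emph{Biequivalences in tricategories}, Theory Appl. Categ. 26 (2012), 349--384.

\bibitem{ImKelly} G.~B. Im and G.~M. Kelly, \emph{A universal property of the convolution monoidal structure}, J. Pure Appl. Algebra 43 (1986), 75--88.

\bibitem{KellyDist} G.~M. Kelly, \emph{Coherence theorems for lax algebras and for distributive laws}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974, pp.~281--375.

\bibitem{KellyDoc} G.~M. Kelly, \emph{Doctrinal adjunction}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974, pp.~257--280.

\bibitem{Lack} S.~Lack, \emph{A coherent approach to pseudomonads}, Adv. Math. 152 (2000), 179--202.

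\bibitem{LackGray} S.~Lack, \emph{Bicat is not triequivalent to Gray}, Theory Appl. Categ. 18 (2007), 1--3.

\bibitem{Laplaza} M.~L. Laplaza, \emph{Coherence for distributivity}, in Coherence in Categories, Lecture Notes in Math. 281, Springer, 1972, pp.~29--65.

\bibitem{Marmolejo} F.~Marmolejo, \emph{Distributive laws for pseudomonads}, Theory Appl. Categ. 5 (1999), 91--147.

\bibitem{MW} F.~Marmolejo and R.~J. Wood, \emph{Coherence for pseudodistributive laws revisited}, Theory Appl. Categ. 20 (2008), 74--84.

\bibitem{May} J.~P. May, \emph{What precisely are $E_\infty$ ring spaces and $E_\infty$ ring spectra?}, Geom. Topol. Monogr. 16 (2009), 215--282.

\bibitem{Miranda} A.~Miranda, \emph{Enriched Kleisli objects for pseudomonads}, arXiv:2311.15618.

\bibitem{Power} A.~J. Power, \emph{A general coherence result}, J. Pure Appl. Algebra 57 (1989), 165--173.

\bibitem{PR} J.~Power and E.~Robinson, \emph{A characterization of pie limits}, Math. Proc. Cambridge Philos. Soc. 110 (1991), 33--47.

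\bibitem{Schwede} S.~Schwede, \emph{Global algebraic K-theory}, J. Topol. 15 (2022), 1325--1454.

\bibitem{Shulman} M.~Shulman, \emph{Not every pseudoalgebra is equivalent to a strict one}, Adv. Math. 229 (2012), 2024--2041.

\bibitem{Street} R.~Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra 2 (1972), 149--168.

\bibitem{Walker} C.~Walker, \emph{Presentations of pseudodistributive laws}, arXiv:2102.12468.

\end{thebibliography}

\end{document}
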